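\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathsf A}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathcal G}
\newcommand{\Gmax}{\mathcal G_{\max}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Hy}{\mathfrak H_y}

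\title[Tangent realization for matroid building sets]{A short proof of tangent realization for matroid building sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng attached a tangent class to every loopless matroid with a building set containing the top flat. He proved that it realizes the formal Todd and Hirzebruch classes and computes the Chow polynomial. We deduce this theorem from two elementary lemmas. The first expresses the class on each cone of the nested-set fan through one basis of the matroid. The second is an instance of Lagrange interpolation. The argument includes the case of the maximal building set, which earlier proofs take as an input.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complement of a hyperplane arrangement has a wonderful compactification for each choice of building set \cite{DCP}. Its Chow ring and \(K\)-ring are determined by the matroid \(M\) and the building set \(\G\), and the resulting rings \(\A(M,\G)\) and \(\K(M,\G)\) exist for all loopless matroids \cite{FY,LLPP}. In \cite{Che26}, Cheng supplied the counterpart of the tangent bundle, an explicit class \(T_{M,\G}\in\K(M,\G)\).

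He also defined a Todd class \(\Td_{M,\G}\) and a Hirzebruch class \(\Hy(M,\G)\) by descent from the maximal building set \(\Gmax\). The first is a pushforward, and the second is given by a blow-down recursion. These definitions are recalled in Sections~\ref{sec:def} and~\ref{sec:formal}. Our purpose is to give a simpler proof of his main theorem.

\begin{mainthm}[Cheng]\label{thm:main}
Let \(M\) be a loopless matroid on \(E\), and let \(\G\) be a building set containing \(E\).
\begin{enumerate}
\item For all choices made in the recursion defining \(\Hy(M,\G)\),
\[
 \Hy(M,\G)=\ch(\lambda_yT_{M,\G}^\vee)\td(T_{M,\G})
 \qquad\text{in }\A(M,\G)_\Q[y].
\]
Moreover, \(\Td_{M,\G}=\td(T_{M,\G})\).
\item The degree of this class at \(y=-t\) is the Chow polynomial
\[
 H_M^\G(t)=\sum_p\dim\A^p(M,\G)_\Q\,t^p.
\]
\item The Euler characteristic of \cite{LLPP} satisfies
\[
 \chi_{M,\G}(\xi)=\deg\bigl(\ch(\xi)\td(T_{M,\G})\bigr)
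 \qquad\text{for all }\xi\in\K(M,\G).
\]
\end{enumerate}
\end{mainthm}

The proof in \cite{Che26} has three layers. Cancellations in \(K\)-theory determine how \(T_{M,\G}\) changes under a blow-up and how it restricts to the center. A pushforward formula is then extracted from theorems of Aluffi \cite{Alu} and Brasselet--Sch\"urmann--Yokura \cite{BSY}. Finally, parts (2) and (3) for \(\Gmax\) are imported from \cite{Che25}, where valuativity reduces them to the geometry of realizable matroids. A second proof of (2), produced by the system Danus and presented by Cheng and Liu \cite{CL26}, descends a tautological class one flat at a time. It also starts from \cite{Che25}.

We replace all three layers by two lemmas.
\begin{itemize}
\item On each cone of the nested-set fan, the product defining the Hirzebruch class of \(T_{M,\G}\) telescopes to a product over a basis of \(M\), times one factor for each ray (Lemma~\ref{lem:basis}). The same basis serves after subdividing the cone or passing to a star, so the behavior under both operations can be read off.
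\item The power series by which a blow-up changes the class has an interpolating polynomial with leading coefficient \(\pm(t+\dots+t^{\ell-1})\), where \(\ell\) is the codimension of the center (Lemma~\ref{lem:interp}). One substitution into this identity gives (1), and another gives (2).
\end{itemize}
Part (3) then follows by induction on the rank. Besides the definitions, we use only the standard facts on fans and Chow rings stated in Section~\ref{sec:prelim}. No step involves a realization, valuativity, Hodge theory, or a geometric Riemann--Roch theorem.

Both lemmas have antecedents. Lemma~\ref{lem:basis} is modeled on the work of Berget, Eur, Spink, and Tseng \cite{BEST}, who define tautological classes through greedy bases, decompose them into minors, and relate them to logarithmic tangent bundles. The bases attached to a nested set appear in \cite[Section~4]{FS}. Lemma~\ref{lem:interp} is a power-series form of the known blow-up formula for Hirzebruch classes \cite{BSY}, and it rests on the classical identity for the \(\chi_y\)-genus of projective space. We keep from \cite{Che26} the plan of checking the recursion one flat at a time.

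\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tangent} computes the tangent class on a cone. Section~\ref{sec:HRR} proves the interpolation identity and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let \(M\) be a loopless matroid of rank \(r\ge1\) on \(E\). From now on Chow rings have rational coefficients, and we put
\[
 t=-y,\qquad [m]_t=1+t+\dots+t^{m-1},\qquad q_m=[m]_t-1.
\]

\subsection{Building sets and nested-set fans}

A set \(\G\) of nonempty flats is a \emph{building set} if, for each nonempty flat \(F\), the maximal members \(F_1,\dots,F_\ell\) of \(\G\) inside \(F\) satisfy \(M|F=\bigoplus_iM|F_i\). They form the set \(\Fac(F)\) of \emph{factors} of \(F\). We always assume \(E\in\G\), and write \(\G^\circ=\G\setminus\{E\}\).

A set \(S\subseteq\G^\circ\) is \emph{nested} if no antichain in \(S\) with at least two members has its join in \(\G\). Every nonempty antichain in a nested set is the set of factors of its join \cite[Proposition~2.8]{FK}. In particular, its members are disjoint and their ranks add. For the building set \(\Gmax\) of all nonempty flats, the nested sets are the chains.

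Let \(\ee_G\in\R^E\) be the indicator vector of \(G\). The cones
\[
 C_S=\R\ee_E+\sum_{G\in S}\R_{\ge0}\ee_G\qquad(S\text{ nested})
\]
form, modulo \(\R\ee_E\), a unimodular fan of pure dimension \(r-1\) \cite{FY,FS}. Its toric variety is \(X_{M,\G}\), with Chow ring \(\A(M,\G)\) and \(K\)-ring \(\K(M,\G)\).

\subsection{Chow rings and piecewise polynomials}

Define piecewise linear functions \(\alpha\) and \(x_G\), for \(G\in\G^\circ\), by writing each \(w\in C_S\) as
\[
 w=-\alpha(w)\ee_E+\sum_{G\in S}x_G(w)\ee_G,
 \qquad x_G(w)=0\text{ for }G\notin S.
\]
The coordinate functions then satisfy
\begin{equation}\label{eq:coord}
 -w_i=\alpha-\sum_{G\in\G^\circ,\ i\in G}x_G .
\end{equation}
The ring of piecewise polynomial functions on the cones \(C_S\) is \(\Q[\alpha,x_G]\) modulo the monomials with non-nested support. Its quotient by the \(w_i\) is \(\A(M,\G)\), and \(x_G\) becomes the toric divisor of the ray \(\ee_G\) \cite{FY,Pay}. So an identity in \(\A(M,\G)\) may be proved by checking it for representatives on each cone. This applies degree by degree to power series, whose coefficients we allow to lie in \(R=\Q[t,(1-t)^{-1}]\subset\Q[[t]]\).

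The ring \(\A(M,\G)\) vanishes above degree \(r-1\). Its degree map is zero in lower degrees and takes the value \(1\) on \(\alpha^{r-1}\) and on \(\prod_{G\in S}x_G\) for each maximal nested set \(S\). By \cite[Corollary~1]{FY}, a basis of \(\A(M,\Gmax)\) is given by the monomials
\begin{equation}\label{eq:FY}
 x_{G_1}^{m_1}\cdots x_{G_j}^{m_j}\alpha^m,
 \qquad 0<m_i<\rk G_i-\rk G_{i-1},\quad 0\le m<r-\rk G_j,
\end{equation}
where \(j\ge0\) and \(\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_j\subsetneq E\) are flats.

\subsection{One-step enlargements and stars}\label{sec:star}

A \emph{one-step enlargement} of \(\G\) is a building set \(\G^+=\G\cup\{F\}\) with \(F\notin\G\). Write \(\Fac(F)=\{F_1,\dots,F_\ell\}\) for the factors in \(\G\). The fan of \(\G^+\) is the stellar subdivision of the fan of \(\G\) at \(C_{\Fac(F)}\), and a sequence of such steps leads from any \(\G\) to \(\Gmax\) \cite[Theorem~4.2]{FM}. Thus \(\rho\colon X_{M,\G^+}\to X_{M,\G}\) is the blow-up of an orbit closure \(\iota\colon Z_F\hookrightarrow X_{M,\G}\) of class \(x_{F_1}\cdots x_{F_\ell}\). The map \(\rho^*\) regards a piecewise polynomial as a function on the finer fan. Since \(\ee_F=\sum_i\ee_{F_i}\), the functions \(x^+_G\) of that fan satisfy
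\begin{equation}\label{eq:strict}
 x^+_{F_i}=x_{F_i}-x_F^+,\qquad
 x_G^+=x_G\quad(G\in\G^\circ\setminus\Fac(F)).
\end{equation}

The star of \(C_{\Fac(F)}\) is the product of the fans of the \(\ell+1\) minors
\begin{align*}
 M_0&=M/F, & \G_0&=\{(G\vee F)\setminus F: G\in\G,\ G\not\subseteq F\},\\
 M_i&=M|F_i, & \G_i&=\{G\in\G:G\subseteq F_i\}\qquad(1\le i\le\ell);
\end{align*}
see \cite[Lemma~5.4]{EFMPV}. Explicitly, for a nested set \(S\supseteq\Fac(F)\),
\begin{equation}\label{eq:star}
 C_S+\sum_i\R\ee_{F_i}=C_{S_0}\times\dots\times C_{S_\ell}
 \quad\text{in }\R^{E\setminus F}\times\R^{F_1}\times\dots\times\R^{F_\ell},
\end{equation}
where \(S_0=\{G\setminus F:G\in S,\ G\not\subseteq F\}\) and \(S_i=\{G\in S:G\subsetneq F_i\}\). (A flat \(G\) contributing to \(S_0\) need not contain \(F\).) Hence \(\A(Z_F)=\bigotimes_{i=0}^\ell\A(M_i,\G_i)\). The two cones \(C_S\) and \eqref{eq:star} have the same linear span, and \(\iota^*\) assigns to the second the polynomial given on the first. In particular, the \(x_G\) with \(G\in S\setminus\Fac(F)\) become the ray functions of the factors. This description of the star also applies to any proper nonempty flat \(F\) when \(\G=\Gmax\), with \(\ell=1\) and \(F_1=F\): a chain through \(F\) consists of a chain below it and a chain above it.

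The pushforwards \(\rho_*\) and \(\iota_*\) preserve degrees, where \(Z_F\) carries the product of the degree maps. The Chow groups of a blow-up \cite[Section~6.7]{Ful} decompose as \(\A^p(M,\G^+)\cong\A^p(M,\G)\oplus\bigoplus_{k=1}^{\ell-1}\A^{p-k}(Z_F)\), so, as in \cite[Theorem~5.1]{EFMPV},
\begin{equation}\label{eq:Hilb}
 H_M^{\G^+}=H_M^\G+q_\ell\prod_{i=0}^\ell H_{M_i}^{\G_i}.
\end{equation}

\section{The tangent class on a cone}\label{sec:tangent}

\subsection{The tangent class and its Hirzebruch class}\label{sec:def}

\begin{definition}[\cite{Che26}]
For \(G\in\G\), put \(\theta_G=\alpha-\sum_{H\in\G^\circ,\,H\supseteq G}x_H\). The \emph{tangent class} is
\[
 T_{M,\G}=r[\OO(\alpha)]-1+\sum_{G\in\G^\circ}
 \Bigl([\OO(x_G)]-1+\rk(G)\bigl([\OO(\theta_G)]-[\OO(\theta_G+x_G)]\bigr)\Bigr).
\]
\end{definition}

Set
\[
 \phi(z)=\frac{1-te^{-z}}{1-e^{-z}},\qquad Q(z)=z\phi(z),\qquad
 \bar Q(z)=\frac{Q(z)}{Q(0)}=\frac{z}{e^z-1}+\frac{z}{1-t},
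\]
where \(Q(0)=1-t\). The operation \(\xi\mapsto\ch(\lambda_y\xi^\vee)\td(\xi)\) turns sums into products and sends \([\OO(D)]\) to \(Q(D)\). Its value on \(T_{M,\G}\) is therefore
\begin{equation}\label{eq:Phi}
 \Phi_{M,\G}=\frac{Q(\alpha)^r}{Q(0)}
 \prod_{G\in\G^\circ}\bar Q(x_G)
 \left(\frac{Q(\theta_G)}{Q(\theta_G+x_G)}\right)^{\rk G}.
\end{equation}
We use this symbol both for the piecewise power series and for its Chow class. The class is polynomial in \(t\). Indeed, it is \((1-t)^{r-1}\) times a product of terms \(\bar Q(D)^{\pm1}\), and the part of that product in Chow degree \(p\le r-1\) is a polynomial of degree at most \(p\) in \((1-t)^{-1}\).

\subsection{The basis formula}

Call a basis \(B\) of \(M\) \emph{adapted} to a nested set \(S\) if \(B\cap G\) spans \(G\) for every \(G\in S\).

\begin{lemma}[Basis formula]\label{lem:basis}
Every nested set \(S\) has an adapted basis. For any such basis \(B\),
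\begin{equation}\label{eq:basis}
 \Phi_{M,\G}=\frac1{Q(0)}\prod_{b\in B}Q(-w_b)\prod_{G\in\G^\circ}\bar Q(x_G)
 \qquad\text{on }C_S.
\end{equation}
\end{lemma}

\begin{proof}
Choose bases of the flats \(G\in S\cup\{E\}\) from the bottom up. The maximal members of \(S\) strictly inside \(G\) form an antichain, so the union of their chosen bases is independent. Extend it to a basis of \(G\). The basis obtained for \(E\) is adapted.

On \(C_S\), the factors of \eqref{eq:Phi} with \(G\notin S\) equal \(1\). The members of \(S\) containing a given element \(b\) form a chain. Along it, \(\theta_G+x_G\) equals \(\theta_{G'}\) for the next larger member \(G'\), and equals \(\alpha\) if there is none. For the smallest member, \(\theta_G=-w_b\) by \eqref{eq:coord}; if the chain is empty, \(\alpha=-w_b\). Hence
\[
 Q(\alpha)\prod_{G\in S,\ b\in G}\frac{Q(\theta_G)}{Q(\theta_G+x_G)}=Q(-w_b).
\]
Multiply over the \(r\) elements \(b\in B\). Each \(G\in S\) occurs \(|B\cap G|=\rk G\) times, which turns \eqref{eq:Phi} into \eqref{eq:basis}.
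\end{proof}

\subsection{Compatibility with stars and blow-ups}

The next statement takes the place of the star-normal and relative Aluffi identities of \cite{Che26}.

\begin{corollary}\label{cor:compat}
In the notation of Section~\ref{sec:star}, put \(\Gamma=\Phi_{M,\G}/\prod_{i=1}^\ell Q(x_{F_i})\). Then
\begin{equation}\label{eq:restrict}
 \iota^*\Gamma=\Phi_{M_0,\G_0}\boxtimes\dots\boxtimes\Phi_{M_\ell,\G_\ell}.
\end{equation}
For a one-step enlargement we also have
\begin{equation}\label{eq:refine}
 \Phi_{M,\G^+}=\rho^*\Gamma\cdot\bar Q(x_F^+)\prod_{i=1}^\ell Q(\rho^*x_{F_i}-x_F^+).
\end{equation}
\end{corollary}

\begin{proof}
Let \(B\) be adapted to \(S\supseteq\Fac(F)\). On \(C_S\),
\[
 \Gamma=Q(0)^{-(\ell+1)}\prod_{b\in B}Q(-w_b)\prod_{G\in S\setminus\Fac(F)}\bar Q(x_G).
\]
The sets \(B\setminus F,\ B\cap F_1,\dots,B\cap F_\ell\) are bases of \(M_0,\dots,M_\ell\) adapted to \(S_0,\dots,S_\ell\). So this expression is the product of the formulas \eqref{eq:basis} for the minors, which proves \eqref{eq:restrict}.

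A cone \(C_{S^+}\) of the subdivision lies in \(C_S\), where \(S\) is obtained from \(S^+\) by replacing \(F\), if present, with its factors. A basis adapted to \(S\) is adapted to \(S^+\). We may thus use one basis in \eqref{eq:basis} for both building sets, and \eqref{eq:refine} follows from \eqref{eq:strict}.
\end{proof}

\section{The formal classes and their tangent realization}\label{sec:HRR}

\subsection{The formal Todd and Hirzebruch classes}\label{sec:formal}

Following \cite{Che26}, let \(\Td_{M,\G}\) be the pushforward of \(\td(T_{M,\Gmax})\) to \(X_{M,\G}\). Set \(\Hy(M,\Gmax)=\Phi_{M,\Gmax}\). For any other \(\G\), choose a sequence of one-step enlargements ending at \(\Gmax\), and descend along it by the rule
\begin{equation}\label{eq:recursion}
 \Hy(M,\G)=\rho_*\Hy(M,\G^+)
 -q_\ell\,\iota_*\bigl(\Hy(M_0,\G_0)\boxtimes\dots\boxtimes\Hy(M_\ell,\G_\ell)\bigr).
\end{equation}
The minors have smaller rank, so their classes are available by induction.

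\subsection{An interpolation identity}

\begin{lemma}[Interpolation]\label{lem:interp}
Let \(\ell\ge1\) and \(P(z)=\bar Q(z)\prod_{i=1}^\ell Q(n_i-z)\in R[[z,n_1,\dots,n_\ell]]\). There are \(c_1,\dots,c_{\ell-1}\in R[[n_1,\dots,n_\ell]]\) such that
\[
 P(z)\equiv P(0)+\sum_{m=1}^{\ell-1}c_mz^m-q_\ell\,(-z)^\ell
 \qquad\text{modulo }\ z\prod_{i=1}^\ell(n_i-z).
\]
\end{lemma}

\begin{proof}
Put \(n_0=0\) and \(a_j=e^{n_j}\). For \(J\subseteq\{0,\dots,\ell\}\), evaluate the partial fraction expansion
\[
 \prod_{j\in J}\frac{a_j-tv}{a_j-v}
 =t^{|J|}+\sum_{i\in J}\frac{(1-t)a_i}{a_i-v}\prod_{j\in J\setminus\{i\}}\phi(n_j-n_i)
\]
at \(v=0\). This gives the classical identity
\begin{equation}\label{eq:proj}
 \sum_{i\in J}\ \prod_{j\in J\setminus\{i\}}\phi(n_j-n_i)=[\,|J|\,]_t.
\end{equation}

Dividing \(P\) successively by \(z-n_0,\dots,z-n_\ell\) leaves a remainder in \(R[[n_1,\dots,n_\ell]][z]\) of degree at most \(\ell\). It agrees with \(P\) at \(n_0,\dots,n_\ell\), so its constant term is \(P(0)\). By Lagrange's formula, its coefficient of \((-z)^\ell\) is
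\[
 \sum_{i=0}^\ell\frac{P(n_i)}{\prod_{j\ne i}(n_j-n_i)}
 =\prod_{j=1}^\ell\phi(n_j)-\sum_{i=1}^\ell\phi(n_i)\prod_{j\ne0,i}\phi(n_j-n_i).
\]
Since \(\phi(z)+\phi(-z)=1+t\), we may replace \(-\phi(n_i)\) in the sum by \(\phi(n_0-n_i)-(1+t)\). By \eqref{eq:proj}, the coefficient is \([\ell+1]_t-(1+t)[\ell]_t=-q_\ell\).
\end{proof}

\subsection{Proof of tangent realization}

\begin{proposition}\label{prop:push}
For every one-step enlargement,
\[
 \rho_*\Phi_{M,\G^+}=\Phi_{M,\G}
 +q_\ell\,\iota_*\bigl(\Phi_{M_0,\G_0}\boxtimes\dots\boxtimes\Phi_{M_\ell,\G_\ell}\bigr).
\]
\end{proposition}

\begin{proof}
Take \(z=x_F^+\) and \(n_i=x_{F_i}\), omitting \(\rho^*\) from the notation. The set \(\Fac(F)\) is not nested for \(\G^+\), so \(\prod_i(n_i-z)=0\). We have \(\rho_*1=1\). For \(0<m<\ell\) we have \(\rho_*(z^m)=0\), since this class has codimension \(m\) and is supported on \(Z_F\), which has codimension \(\ell\). Pushing forward \(\prod_i(n_i-z)=0\) now gives \(\rho_*((-z)^\ell)=-n_1\cdots n_\ell=-[Z_F]\). By \eqref{eq:refine}, Lemma~\ref{lem:interp}, and the projection formula,
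\[
 \rho_*\Phi_{M,\G^+}=\Gamma\cdot\rho_*P(z)
 =\Gamma\cdot\bigl(P(0)+q_\ell[Z_F]\bigr)
 =\Phi_{M,\G}+q_\ell\,\iota_*\iota^*\Gamma.
\]
Apply \eqref{eq:restrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The classes \(\Phi_{M,\G}\) satisfy \eqref{eq:recursion} for every one-step enlargement, and they agree with \(\Hy\) at \(\Gmax\). Induction on the rank and on \(|\Gmax\setminus\G|\) gives \(\Hy(M,\G)=\Phi_{M,\G}\). At \(t=0\), Proposition~\ref{prop:push} reads \(\rho_*\td(T_{M,\G^+})=\td(T_{M,\G})\). Hence \(\Td_{M,\G}=\td(T_{M,\G})\).
\end{proof}

\subsection{The Chow polynomial}\label{sec:chow}

We first record what Lemma~\ref{lem:basis} says for \(\Gmax\), which we drop from the notation. Put
\[
 u_k=\alpha-\sum_{k\le\rk G<r}x_G\quad(1\le k\le r),\qquad
 s_k=u_{k+1}-u_k=\sum_{\rk G=k}x_G\quad(1\le k<r).
\]
A basis adapted to a complete flag \(\emptyset=G_0\subsetneq\dots\subsetneq G_r=E\) has one element \(b_k\) in each \(G_k\setminus G_{k-1}\). On the cone of this flag,
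\begin{equation}\label{eq:flag}
 u_k=-w_{b_k},\qquad s_k=x_{G_k}.
\end{equation}
Lemma~\ref{lem:basis} therefore gives \(\Phi_M=\Gamma_0\) (compare \cite[Theorem~3.4]{Che25}), where
\[
 \Gamma_k=\frac1{Q(0)}\prod_{k<j\le r}Q(u_j)\prod_{k<j<r}\bar Q(s_j)\qquad(0\le k<r).
\]
Let \(F\) be a flat of rank \(k\), with \(0<k<r\). By \eqref{eq:flag}, restriction to \(Z_F\) carries \(u_1,\dots,u_k\) to the \(u\)-classes of \(M|F\), and \(u_{k+1},\dots,u_r\) to those of \(M/F\), in order. In particular, \(\iota^*u_{k+1}\) comes from \(M/F\), and
\begin{equation}\label{eq:u-restrict}
 \iota^*u_k=\alpha_{M|F},\qquad \iota^*\alpha=\alpha_{M/F},\qquad \iota^*\Gamma_k=\Phi_{M/F}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We induct on \(r\). By Proposition~\ref{prop:push}, formula \eqref{eq:Hilb}, and the induction hypothesis, \(\deg\Phi_{M,\G}-H_M^\G\) is unchanged by a one-step enlargement. So we may assume \(\G=\Gmax\). Sorting the monomials \eqref{eq:FY} with \(j\ge1\) by \(F=G_1\) gives
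\begin{equation}\label{eq:FYrec}
 H_M=[r]_t+\sum_{0<\rk F<r}q_{\rk F}\,H_{M/F}.
\end{equation}
We show that \(\deg\Phi_M\) obeys the same recursion. The classes \(\Psi_k=\Gamma_k\,Q(u_{k+1})^k\) lead from \(\Psi_0=\Phi_M\) to \(\Psi_{r-1}=Q(\alpha)^r/Q(0)\), imitating the blow-downs from a wonderful model to projective space. The substitution \(v=1-e^{-z}\) gives
\[
 \deg\Psi_{r-1}
 =\operatorname*{Res}_{z=0}\frac{\phi(z)^r\,dz}{1-t}
 =\operatorname*{Res}_{v=0}\frac{(1-t+tv)^r\,dv}{(1-t)\,v^r(1-v)}
 =\frac{1-t^r}{1-t}=[r]_t.
\]

For \(0<k<r\), use Lemma~\ref{lem:interp} with \(\ell=k\), \(z=s_k\), and every \(n_i=u_{k+1}\). Then \(\Psi_{k-1}=\Gamma_kP(s_k)\) and \(\Psi_k=\Gamma_kP(0)\). The modulus \(s_ku_k^k\) vanishes, because \(x_Fu_k^k=\iota_*(\alpha_{M|F}^k)=0\) for each \(F\) of rank \(k\). For a power series \(c\) and \(1\le m\le k\), the projection formula and \eqref{eq:u-restrict} give
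\[
 \deg\bigl(\Gamma_k\,c(u_{k+1})\,s_k^m\bigr)
 =\sum_{\rk F=k}\deg_{Z_F}\Bigl(\Phi_{M/F}\;c(\iota^*u_{k+1})\,
 (\iota^*u_{k+1}-\alpha_{M|F})^{m-1}\Bigr).
\]
Every class on the right other than \(\alpha_{M|F}\) comes from \(M/F\), so only the coefficient of \(\alpha_{M|F}^{k-1}\) contributes. The sum is thus zero for \(m<k\). For \(m=k\) and \(c=1\) it is \((-1)^{k-1}\sum_F\deg\Phi_{M/F}\). The lemma now yields
\[
 \deg\Psi_{k-1}-\deg\Psi_k=q_k\sum_{\rk F=k}\deg\Phi_{M/F}.
\]
Summing over \(k\) gives \eqref{eq:FYrec} with \(\deg\Phi\) in place of \(H\).
\end{proof}

\subsection{The Euler characteristic}

The ring \(\K(M,\Gmax)\) is generated by the classes \([\OO(-\theta_G)]\) for nonempty flats \(G\). Larson, Li, Payne, and Proudfoot \cite{LLPP} define
\[
 \chi_{M,\Gmax}(\xi)=\deg\frac{\zeta(\xi)}{1-\alpha},
\]
where \(\zeta\) is the ring homomorphism to \(\A(M,\Gmax)\) sending \([\OO(-\theta_G)]\) to \(1-\theta_G\). For other building sets, \(\chi_{M,\G}\) is defined by pullback to \(\Gmax\).

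\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By part (1) and the projection formula, we may assume \(\G=\Gmax\). We describe \(\zeta\) by a substitution, as in \cite[Section~10]{BEST}. The span of each cone is cut out by equations \(w_i=w_j\). Hence \(w_i\mapsto\log(1+w_i)\) acts on piecewise power series, and it induces a ring endomorphism \(\psi\) of \(\A(M)\) with \(\iota^*\psi=(\psi\otimes\psi)\iota^*\). On the cone of a complete flag, \eqref{eq:flag} gives \(\psi(e^{-u_j})=1-u_j\), and each \(\theta_G\) equals some \(u_j\). Thus \(\zeta=\psi\circ\ch\), and it suffices to prove
\begin{equation}\label{eq:HRR}
 \deg\bigl(a\td(T_M)\bigr)=\deg\frac{\psi(a)}{1-\alpha}
 \qquad\text{for all }a\in\A(M).
\end{equation}

For \(a=1\) both sides are \(1\), by part (2) at \(t=0\). The ideal of positive-degree classes is spanned by the classes \(a=(1-e^{-x_F})a'\). If \(\rk F=k\), then
\[
 \psi(1-e^{-x_F})=\frac{x_F}{1-u_k},
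\]
since \(x_F=u_{k+1}-u_k\) on the cones of flags through \(F\), and \(x_F=0\) on the others. At \(t=0\) we also have \(1-e^{-x_F}=x_F/Q(x_F)\). By \eqref{eq:restrict} and \eqref{eq:u-restrict}, the two sides of \eqref{eq:HRR} become
\[
 \deg_{Z_F}\Bigl(\iota^*a'\cdot\bigl(\td(T_{M/F})\boxtimes\td(T_{M|F})\bigr)\Bigr)
 \quad\text{and}\quad
 \deg_{Z_F}\frac{(\psi\otimes\psi)(\iota^*a')}{(1-\alpha_{M/F})(1-\alpha_{M|F})}.
\]
These agree by induction on the rank.
\end{proof}

\end{document}
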